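\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Radical Entanglement via the Trace Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a free abelian group of rank $r$ consisting of rational points of a connected commutative algebraic group $G$ over a number field $K$, and let $n^s$ be the order of $G[n]$. Tronto proved that the degree of $K(n^{-1}A)$ over $K(G[n])$ falls short of $n^{rs}$ by a factor dividing $(d_ANM)^{rs}$, where $d_A$ measures the divisibility of $A$, and $N$ and $M$ come from two hypotheses on the Galois action on torsion points. We give a self-contained proof of about one page, with the same hypotheses and the same constant. The factor in question counts the matrices modulo $n$ that are orthogonal to the image of the Kummer representation under the trace pairing, and a direct computation shows that $d_ANM$ kills each of them.
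\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $G$ be a connected commutative algebraic group over a number field $K$ with algebraic closure $\Kbar$. The group $G(\Kbar)$ is divisible, and its torsion subgroup $G_{\tors}$ is isomorphic to $(\Q/\Z)^s$ for some $s\geq 0$. We fix such an isomorphism, so that $\Gal(\Kbar\mid K)$ acts on $G_{\tors}$ through a subgroup $H$ of $\GL_s(\hat\Z)$. Thus $H\cong\Gal(K_\infty\mid K)$, where $K_\infty=K(G_{\tors})$. We write $H_\ell$ for the projection of $H$ to $\GL_s(\Z_\ell)$, and $\Z_\ell[H_\ell]$ for the closed $\Z_\ell$-algebra of matrices that it generates.

Let $A\subseteq G(K)$ be a free abelian group of finite rank $r$, and put
\[
n^{-1}A=\{x\in G(\Kbar)\mid nx\in A\}.
\]
The degree of $K(n^{-1}A)$ over $K(G[n])$ divides $n^{rs}$, and Kummer theory asks how large the quotient can be. The cohomological approach to this question goes back to Bashmakov \cite{bashmakov} and Ribet \cite{ribet}; see also \cite{bertrand} and \cite{hindry}, and \cite{nienhaus} for a recent qualitative treatment at a fixed prime. Lombardo and Tronto obtained effective bounds for a single point on an elliptic curve in \cite{lt} and \cite{ltuniform}. For arbitrary $G$ and $r$ there is the following result.

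\begin{thm}[{Tronto, \cite[Theorem 1.1]{tronto}}]
\label{thm:main}
Suppose that $d_A$, $N$ and $M$ are positive integers with the following properties:
\begin{enumerate}[(1)]
\item if $x\in G(K)$ has a positive multiple in $A$, then $d_Ax\in A+G(K)_{\tors}$;
\item $N\Mat_{s\times s}(\Z_\ell)\subseteq\Z_\ell[H_\ell]$ for all primes $\ell$;
\item $M$ kills $H^1(\Gal(K_\infty\mid K),G_{\tors})$.
\end{enumerate}
Then for all $n\geq 1$
\[
\frac{n^{rs}}{[K(n^{-1}A):K(G[n])]}\quad\text{divides}\quad(d_ANM)^{rs}.
\]
\end{thm}

The purpose of this note is to give a simpler proof of this theorem (see Theorem \ref{thm:general}). Its adelic form \cite[Theorem 5.9]{tronto}, which bounds the entanglement group of $A$, follows in Corollary \ref{cor:ent}.

The proof in \cite{tronto} shows that the image $V$ of the adelic Kummer representation is large. After developing Palenstijn's theory of $s$-extensions \cite{palenstijn}, it proceeds in four steps:
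\begin{enumerate}[(i)]
\item a cocycle argument bounds the joint kernel of the elements of $V$;
\item Pontryagin duality and a tensor decomposition turn this into a lower bound for the $\Mat_{s\times s}(\hat\Z)$-module generated by $V$;
\item a decomposition of closed submodules into $\ell$-adic parts leads from that module back to $V$;
\item a comparison of degrees leads from $K_\infty$ back to $K(G[n])$.
\end{enumerate}
The only other proof known to us is the generalisation to modules over endomorphism rings in \cite{division}. It too rests on a duality theorem that recovers a module from its joint kernel \cite[Section 2.4]{division}.

We show instead that any one linear form vanishing on the Kummer image modulo $n$ has small order. Write the form as $X\mapsto\tr(XY)$. Since the image is stable under $H$, condition (2) turns the scalar equation $\tr(XY)=0$ into the matrix equation $NXY=0$. This says that the columns of $NY$ define division points that are rational over the torsion field, and conditions (3) and (1) then give $d_ANMY=0$. In this way the $s$-extensions, the auxiliary module and steps (ii)--(iv) are all dispensed with. All that remains of duality is that a finite abelian group has as many characters as elements.

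The Kummer representation and its equivariance are classical. So is the cocycle argument, which we keep in the form it has in \cite[Proposition 5.8]{tronto} and write out in full. Testing a matrix against a group that spans the matrix algebra, by means of the trace, is a device familiar from Burnside's work on linear groups. Our contribution is its use in place of steps (ii) and (iii).

For completeness we also deduce the two applications to elliptic curves, \cite[Theorems 1.2 and 1.3]{tronto}. As in that paper, they depend on published results about torsion representations, none of which is needed for Theorem \ref{thm:main}. In both statements $d_A$ is any positive integer satisfying condition (1).

\begin{thm}
\label{thm:effective}
Given an elliptic curve $E/K$ with $\End_K(E)=\Z$, one can effectively compute an integer $c>1$ such that $n^{2r}/[K(n^{-1}A):K(E[n])]$ divides $(d_Ac)^{2r}$ for all torsion-free subgroups $A\subseteq E(K)$, of any rank $r$, and all $n\geq1$.
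\end{thm}

\begin{thm}
\label{thm:uniform}
There is an absolute constant $c$ such that $n^{2r}/[\Q(n^{-1}A):\Q(E[n])]$ divides $(d_Ac)^{2r}$ for all elliptic curves $E/\Q$, all torsion-free subgroups $A\subseteq E(\Q)$, of any rank $r$, and all $n\geq 1$.
\end{thm}

\subsection{Notation}

We regard tuples of points of $G(\Kbar)$ as row vectors. Galois automorphisms act on them entry by entry, integer matrices act on the right, and the two actions commute. A row of $n$-torsion points can also be multiplied by a matrix over $\Z/n\Z$. Matrices are allowed to be empty, so the cases $r=0$ and $s=0$ need no separate treatment. The square matrix with $1$ in position $(i,j)$ and $0$ elsewhere is written $\varepsilon_{ij}$. Cohomology is continuous cohomology.

\subsection{Structure of the paper}

Section \ref{sec:linear} consists of one lemma on the trace pairing. We use it in Section \ref{sec:general} to prove Theorem \ref{thm:main} and its adelic form. Elliptic curves are treated in Section \ref{sec:elliptic}.

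\section{Linear algebra modulo \texorpdfstring{$n$}{n}}
\label{sec:linear}

For a subgroup $V$ of $\Mat_{s\times r}(\Z/n\Z)$ we let
\[
V^\perp=\{Y\in\Mat_{r\times s}(\Z/n\Z)\mid \tr(XY)=0\text{ for all }X\in V\}.
\]

\begin{lem}
\label{lem:trace}
The order of $V^\perp$ equals the index of $V$. If $V$ is stable under left multiplication by $H$ and condition (2) holds, then $NXY=0$ for all $X\in V$ and $Y\in V^\perp$.
\end{lem}

\begin{proof}
Every linear form on $\Mat_{s\times r}(\Z/n\Z)$ is $X\mapsto\tr(XY)=\sum_{i,j}X_{ij}Y_{ji}$ for a unique $Y$. Hence $V^\perp\cong\Hom(\Mat_{s\times r}(\Z/n\Z)/V,\Z/n\Z)$. The quotient by $V$ is a product of cyclic groups of order dividing $n$, so it has as many homomorphisms to $\Z/n\Z$ as it has elements.

Now let $X\in V$ and $Y\in V^\perp$, and let $\ell^k$ be a prime power dividing $n$. The continuous $\Z_\ell$-linear map
\[
\Mat_{s\times s}(\Z_\ell)\to\Z/\ell^k\Z,\qquad B\mapsto\tr(BXY)
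\]
vanishes on $H_\ell$, because $hX\in V$ for all $h\in H$. It therefore vanishes on the closed linear span of the group $H_\ell$, which is $\Z_\ell[H_\ell]$. By (2) we may take $B=N\varepsilon_{ji}$, so the $(i,j)$ entry of $NXY$ is zero modulo $\ell^k$. As $\ell^k$ was arbitrary, $NXY=0$.
\end{proof}

\section{General entanglement bounds}
\label{sec:general}

\subsection{The Kummer representation}

Fix $n\geq 1$ and a Galois extension $L$ of $K$ with $K(G[n])\subseteq L\subseteq K_\infty$. Let $P=(P_1,\dots,P_r)$ be a basis of $A$ and choose $Q\in G(\Kbar)^r$ with $nQ=P$. Let $T=(T_1,\dots,T_s)$ be the standard basis of $G[n]\cong(\frac1n\Z/\Z)^s$.

For $\sigma\in\Gal(\Kbar\mid L)$ the row $\sigma Q-Q$ is killed by $n$, so
\begin{equation}
\label{eq:kummer}
\sigma Q-Q=TX_\sigma
\end{equation}
for a unique $X_\sigma\in\Mat_{s\times r}(\Z/n\Z)$. Since $\sigma$ fixes $G[n]$ pointwise, $X_\sigma$ does not depend on the choice of $Q$, and $\sigma\mapsto X_\sigma$ is a homomorphism. Its kernel has fixed field $L(Q)=L(n^{-1}A)$, so its image $V$ has order $[L(n^{-1}A):L]$.

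The group $V$ is stable under $H$. Indeed, let $\tau\in\Gal(\Kbar\mid K)$ have image $h\in H$, so that $\tau T=Th$. Writing \eqref{eq:kummer} with $\tau^{-1}Q$ in place of $Q$ and applying $\tau$, we find $X_{\tau\sigma\tau^{-1}}=hX_\sigma$.

\subsection{Bounding the degree}

Theorem \ref{thm:main} is the case $L=K(G[n])$ of the next statement.

\begin{thm}
\label{thm:general}
Under conditions (1)--(3), the integer $n^{rs}/[L(n^{-1}A):L]$ divides $(d_ANM)^{rs}$.
\end{thm}

\begin{proof}
This integer is the index of $V$, so by Lemma \ref{lem:trace} it is the order of $V^\perp$. A subgroup of $(\Z/n\Z)^{rs}$ killed by an integer $m$ has order dividing $m^{rs}$, so it suffices to show that $d_ANM$ kills $V^\perp$.

Let $Y$ be an integer matrix representing an element of $V^\perp$, and consider the row of $s$ points
\[
R=NQY.
\]
For $\sigma\in\Gal(\Kbar\mid L)$, equation \eqref{eq:kummer} and Lemma \ref{lem:trace} give $\sigma R-R=T(NX_\sigma Y)=0$. So $R$ is defined over $L$, hence over $K_\infty$.

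As $nR=NPY$ has entries in $A\subseteq G(K)$, each entry of $\tau\mapsto\tau R-R$ is a continuous cocycle of $\Gal(K_\infty\mid K)$ with values in $G_{\tors}$. By (3) there is a row $U$ of torsion points with $M(\tau R-R)=\tau U-U$ for all $\tau$. The entries of $MR-U$ are then in $G(K)$, and they have positive multiples in $A$. By (1) there is an integer matrix $Z$ such that
\[
d_AMR\equiv PZ\pmod{G_{\tors}^{\,s}}.
\]
Multiplying by $n$, we see that $P(d_ANMY-nZ)$ is a row of torsion points. Since $P$ is a basis of the free abelian group $A$, this forces $d_ANMY=nZ$.
\end{proof}

\subsection{The entanglement group}

Let $\Gamma=\bigcup_{n\geq1}n^{-1}A$. In \cite{tronto} the \emph{entanglement group} $\Ent(A)$ is defined as the cokernel of
\[
\kappa:\Gal(\Kbar\mid K_\infty)\to\Hom\bigl(\Gamma/(A+G_{\tors}),G_{\tors}\bigr),\qquad\kappa(\sigma)([x])=\sigma x-x.
\]

\begin{cor}
\label{cor:ent}
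Under conditions (1)--(3), the image of $\kappa$ is open and $\#\Ent(A)$ divides $(d_ANM)^{rs}$.
\end{cor}

\begin{proof}
We have $\Gamma/G_{\tors}\cong A\otimes\Q$, so the basis $P$ identifies $\Gamma/(A+G_{\tors})$ with $(\Q/\Z)^r$ and the target of $\kappa$ with $\Mat_{s\times r}(\hat\Z)$. The reduction of $\kappa(\sigma)$ modulo $n$ is then $X_\sigma$. In particular $\kappa$ is continuous, so its image $W$ is closed and equals the intersection of the decreasing sequence of groups $W+k!\Mat_{s\times r}(\hat\Z)$. By Theorem \ref{thm:general} with $L=K_\infty$, each of them has index dividing $(d_ANM)^{rs}$. The sequence is therefore eventually constant, and equal to $W$.
\end{proof}

\section{Elliptic curves}
\label{sec:elliptic}

In this section $G=E$ is an elliptic curve with $\End_K(E)=\Z$, so that $s=2$. By the Mordell--Weil theorem every torsion-free subgroup of $E(K)$ is free of finite rank. To apply Theorem \ref{thm:main} it remains to find $N$ and $M$.

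\subsection{The torsion representation}

Let $\mathcal O=\End_{\Kbar}(E)$. Put $\mathcal C=\GL_2(\hat\Z)$ if $\mathcal O=\Z$, and $\mathcal C=(\mathcal O\otimes\hat\Z)^\times\subseteq\GL_2(\hat\Z)$ otherwise. In both cases $\mathcal C$ is the product of its $\ell$-adic components $\mathcal C_\ell$. We quote three results.
\begin{enumerate}[(a)]
\item If $\mathcal O=\Z$, then $[\mathcal C:H]$ is bounded by an explicit function of $[K:\Q]$ and of the stable Faltings height of $E$ \cite[Theorem 1.1]{lombardo}.
\item If $\mathcal O\neq\Z$, then $[\mathcal C:\mathcal C\cap H]\leq6[K:\Q]$ \cite[Theorem 1.5]{lombardocm}.
\item There are positive integers $M_0$ and $N_0$ such that, for every elliptic curve $E/\Q$, the integer $M_0$ kills $H^1(H,E[n])$ for all $n$, and $N_0\Mat_{2\times2}(\Z_\ell)\subseteq\Z_\ell[H_\ell]$ for all $\ell$ \cite[Sections 4 and 5]{ltuniform}.
\end{enumerate}
The constants in the next proposition are chosen for brevity; finer estimates can be found in \cite[Section 6]{tronto}.

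\begin{prop}
\label{prop:NM}
Conditions (2) and (3) hold for $E/K$ with effectively computable integers $N\geq1$ and $M>1$.
\end{prop}

\begin{proof}
By (a) and (b) we can compute an integer $b\geq[\mathcal C:\mathcal C\cap H]$. With $e=b!$ we have $u^e\in H$ for all $u\in\mathcal C$.

For (3) we use Sah's argument, as in \cite[Section 6.2]{tronto}. The scalar $z\in\hat\Z^\times$ with components $z_2=3^e$ and $z_\ell=2^e$ for odd $\ell$ is a central element of $H$. For a cocycle $f$, the equality $f(zh)=f(hz)$ gives $(z-1)f(h)=(h-1)f(z)$. Thus $z-1$ kills $H^1(H,E_{\tors})$, and so does its multiple $M=(2^e-1)(3^e-1)$.

For (2), suppose first that $\mathcal O=\Z$. Then $H_\ell$ contains $1+e\varepsilon_{12}$ and $1+e\varepsilon_{21}$. Hence $\Z_\ell[H_\ell]$ contains $e\varepsilon_{12}$, $e\varepsilon_{21}$ and their products, and we can take $N=e^2$.

Suppose now that $\mathcal O\subseteq\mathbb C$ is an imaginary quadratic order. Choose $\theta\in\mathcal O$ purely imaginary, with imaginary part at least $2$. The elements $\alpha_1=1+\theta$ and $\alpha_2=1+\alpha_1\bar\alpha_1\theta$ have coprime norms. The argument of $\alpha_i/\bar\alpha_i$ lies strictly between $2\pi/3$ and $\pi$, so this element of a quadratic field is not a root of unity. Hence $\delta_i=\alpha_i^e-\bar\alpha_i^e$ is non-zero, and $D_i=-\delta_i^2$ is a positive integer.

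Given $\ell$, choose $i$ such that $\ell\nmid\alpha_i\bar\alpha_i$. Then $\alpha_i,\bar\alpha_i\in\mathcal C_\ell$, so $\delta=\delta_i$ lies in $\Z_\ell[H_\ell]$. Since $\End_K(E)=\Z$, some Galois automorphism acts on $\mathcal O$ by complex conjugation, and its image $w\in H_\ell$ satisfies $w\delta=-\delta w$. Each of $\delta$, $w$, $\delta w$ is conjugate to its negative over $\Q_\ell$ and so has trace zero; in particular $w^2=-\det w\in\Z_\ell^\times$. It follows that the four elements $x=1,\delta,w,\delta w$ are pairwise orthogonal for the trace pairing, and that each $\tr(x^2)$ divides $2D_i$ in $\Z_\ell$. They therefore form a basis of $\Mat_{2\times2}(\Q_\ell)$, and for $B\in\Mat_{2\times2}(\Z_\ell)$ we have
\[
2D_iB=\sum_x\frac{2D_i}{\tr(x^2)}\tr(Bx)\,x\in\Z_\ell[H_\ell].
\]
So we can take $N=2D_1D_2$.
\end{proof}

\subsection{Effective and uniform bounds}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
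Apply Theorem \ref{thm:main} with the integers of Proposition \ref{prop:NM}, and take $c=NM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
A continuous cocycle $H\to E_{\tors}$ takes finitely many values, so it has values in some $E[n]$. By (c), conditions (2) and (3) hold with $N_0$ and $M_0$ for every $E/\Q$. Theorem \ref{thm:main} gives the result with $c=N_0M_0$.
\end{proof}

\end{document}
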